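\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_0}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[On Guedj's fibration conjecture]{On Guedj's fibration conjecture for K3 and Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are rational self-maps of K3 surfaces and of Enriques surfaces whose two dynamical degrees are equal and larger than one, and of which no iterate preserves a fibration, a foliation, or a web. This decides Guedj's fibration conjecture in the two remaining classes of projective surfaces. The maps are compositions of fiberwise multiplications for the two genus-one fibrations of a double quadric, and they exist on two six-dimensional families of K3 surfaces. They induce self-maps of hyperk\"ahler and Calabi--Yau manifolds of dimension $2r$ with $r+1$ equal dynamical degrees and no invariant distribution.
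\end{abstract}

\maketitle

\section{Introduction}

A dominant rational self-map $f$ of a complex projective manifold of dimension $n$ has dynamical degrees
\begin{equation}\label{eq:degrees}
 1=\lambda_0(f),\quad \lambda_1(f),\quad \dots,\quad \lambda_n(f)=\deg f ,
\end{equation}
which measure the growth of the iterates of $f$ on subvarieties of each codimension \cite{DS}. The map is called \emph{cohomologically hyperbolic} if one of these numbers is strictly larger than all the others. Most of the ergodic theory of rational maps is developed under this hypothesis. Guedj conjectured that it can only fail for a geometric reason: a map that is not cohomologically hyperbolic should preserve a fibration \cite{Guedj}. The model is the theorem of Gizatullin and Diller--Favre, by which a birational surface map with $\lambda_1=1$ and unbounded degrees preserves a rational or a genus-one fibration \cites{Giz}{DF}.

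The conjecture is known to fail on several kinds of manifolds. Bedford, Cantat, and Kim found counterexamples among pseudo-automorphisms of rational threefolds \cite{BCK}, and Oguiso and Truong found counterexamples on non-projective three-dimensional tori \cite{OT}. The work closest to ours is that of Kaschner, P\'erez, and Roeder \cite{KPR}, who constructed rational maps of $\PP^2$ with $\lambda_1=\lambda_2$ and no invariant foliation. On the other hand, the conjecture holds for non-invertible self-maps of every projective surface that is not birational to $\PP^2$, a K3 surface, or an Enriques surface. As far as we know, the last two cases have been open. They are much more constrained than the rational case. A rational self-map of a K3 surface is \'etale wherever it is defined, so it has no critical curves and contracts no curves. The familiar examples with $\lambda_1=\lambda_2$ are the fiberwise multiplications of a genus-one fibration, and they conform to the conjecture.

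In this article we prove that the conjecture is false for K3 surfaces and for Enriques surfaces. We work with \emph{double quadrics}, that is, K3 double covers of $\FF=\PP^1\times\PP^1$. The two rulings give two genus-one fibrations, and we compose multiplication maps for one with multiplication maps for the other. The degree growth of such a composition depends on how many lines of each ruling lie in the branch curve. If the rest of the branch curve has bi-degree $(p,q)$ with $pq=4$, then all the multiplication maps share an ample eigenvector in $\Pic(\FF)$, and every composition has $\lambda_1=\lambda_2$. The two solutions $(2,2)$ and $(4,1)$ give two six-dimensional families of double quadrics, whose geometry was described by Clingher and Malmendier \cite{CM}. An example is the surface
\begin{equation}\label{eq:example}
 w^2=(s^2-1)(u^2-1)(s^2u^2+s^2+u^2+su+2).
\end{equation}
Tripling on the curves $s=\mathrm{const}$, followed by tripling on the curves $u=\mathrm{const}$, defines a self-map over $\QQ$ with $\lambda_1=\lambda_2=81$. No iterate of this map preserves a fibration, a foliation, or a web, and the map descends to an Enriques surface.

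The same maps give examples in higher dimension. On the Hilbert scheme of $r$ points they induce maps for which the last $r+1$ of the numbers~\eqref{eq:degrees} coincide, and which still preserve no distribution. So even an arbitrarily long string of equal dynamical degrees does not force an invariant fibration.

Fiberwise multiplication on K3 surfaces is a classical tool; see Bogomolov--Tschinkel \cite{BT} and Dedieu \cite{Dedieu}. Logan, McKinnon, and van Luijk combined the maps attached to two fibrations in order to produce rational points \cite{LMvL}. Our description of multiplication by a covariant of a binary quartic is in the tradition of Hermite and Weil \cite{Weil}. The idea of obstructing an invariant foliation by the action on its divisor class appears in \cite{KPR}, and Favre and Pereira have classified the foliations that are invariant under non-invertible surface maps \cite{FP}. We do not need their classification. Instead, we restrict the cotangent bundle to the genus-one fibers, an argument that also applies to webs and to Hilbert schemes.

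The plan of the article is the following. Section~\ref{sec:background} reviews dynamical degrees and the surfaces for which the conjecture is true. In Section~\ref{sec:constructions} we construct the self-maps and compute their action on divisors. Section~\ref{sec:K3} contains the main result for K3 surfaces, Theorem~\ref{thm:K3}. In Section~\ref{sec:Enriques} we restrict to a four-dimensional subfamily and obtain the result for Enriques surfaces, Theorem~\ref{thm:Enriques}. Section~\ref{sec:Hilb} treats Hilbert schemes, and Section~\ref{sec:summary} collects the conclusions.

\section{Dynamical degrees and invariant fibrations}\label{sec:background}

All varieties are defined over $\CC$. Let $f$ be a dominant rational self-map of a smooth projective variety $M$ of dimension $n$, and let $H$ be an ample class. The dynamical degrees are the limits
\[
 \lambda_k(f)=\lim_{j\to\infty}\big((f^j)^*(H^k)\cdot H^{n-k}\big)^{1/j},\qquad 0\le k\le n,
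\]
where pull-back is taken through a resolution of the graph. They exist and do not depend on $H$ \cite{DS}. We say that $f$ \emph{covers} a rational self-map $g$ of $M'$ if $\rho\circ f=g\circ\rho$ for a dominant, generically finite rational map $\rho\colon M\dashrightarrow M'$. We use two cases of the product formula of Dinh and Nguy\^en \cite{DN}:
\begin{equation}\label{eq:DN}
 \lambda_k(f)=\lambda_k(g)\ \text{ if $f$ covers $g$},\qquad
 \lambda_k(f\times f')=\max_{i+j=k}\lambda_i(f)\lambda_j(f').
\end{equation}
On a surface, $f^*D$ is obtained by pulling back the divisor $D$ on the complement of the finite indeterminacy set. If $f'$ contracts no curve, then preimages of finite sets under $f'$ are finite, and therefore $(f\circ f')^*=f'^*f^*$ on the Picard group.

An \emph{invariant fibration} is a dominant rational map $\varphi\colon M\dashrightarrow Z$ with $0<\dim Z<n$ such that $\varphi\circ f=h\circ\varphi$ for some rational self-map $h$ of $Z$. Let $\Omega_{\CC(M)}$ be the $\CC(M)$-vector space of rational one-forms. A \emph{distribution} is a nonzero proper subspace of $\Omega_{\CC(M)}$. A \emph{web} on a surface is a line in $\Sym^k\Omega_{\CC(M)}$ for some $k\ge1$; for $k=1$ this is a singular holomorphic foliation. A distribution or web is \emph{invariant} if it is spanned by its own pull-back under $f$. An invariant fibration gives the invariant distribution spanned by $\varphi^*\Omega_{\CC(Z)}$. If $f$ covers $g$, then invariant distributions and webs of $g$ pull back to invariant distributions and webs of $f$.

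The following standard consequence of the classification of surfaces isolates the cases that we have to consider. We include its proof for convenience.

\begin{proposition}\label{prop:other}
Let $M$ be a smooth projective surface that is not birational to $\PP^2$, a K3 surface, or an Enriques surface. Every dominant rational self-map of $M$ with $\lambda_1=\lambda_2>1$ has an invariant fibration.
\end{proposition}

\begin{proof}
A surface of general type has no self-map of degree larger than one. In Kodaira dimension one the Iitaka fibration is invariant. For irrational ruled surfaces and for bielliptic surfaces the Albanese map is an invariant fibration.

It remains to consider an abelian surface. Then $f$ is the composition of an isogeny $L$ and a translation. Let $\alpha,\beta$ be the eigenvalues of $L$ on the tangent space, with $|\alpha|\ge|\beta|$. We have $\lambda_1=|\alpha|^2$ and $\lambda_2=|\alpha\beta|^2$, so $|\beta|=1<|\alpha|$. The minimal polynomial $P\in\ZZ[t]$ of $\beta$ has its roots among $\alpha,\bar\alpha,\beta,\bar\beta$. Its set of roots is stable under inversion because $\bar\beta=\beta^{-1}$. Hence $P(\alpha)\neq0$, and the identity component $C$ of the kernel of $P(L)$ is an elliptic curve with $L(C)=C$. The fibration $M\to M/C$ is invariant.
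\end{proof}

\section{Constructions of rational self-maps}\label{sec:constructions}

\subsection{Multiplication and binary quartics}

Fix an odd integer $m\ge3$. Let $Q$ be a binary quartic with four distinct roots. Consider the genus-one curve $w^2=Q$ with its involution $\iota\colon w\mapsto-w$. For a point $P$ on this curve, $P-\iota P$ is a point of the Jacobian, and we set
\begin{equation}\label{eq:mult}
 [m](P)=P+\frac{m-1}{2}\,(P-\iota P).
\end{equation}
No origin is needed for this definition. If any fixed point of $\iota$ is taken as the origin, then~\eqref{eq:mult} is multiplication by $m$. It commutes with $\iota$, and so it induces a map $R_Q\colon\PP^1\to\PP^1$ of degree $m^2$, which depends only on the point $[Q]\in\PP^4$.

The closure of the set of triples $([Q],u,R_Q(u))$ is an irreducible hypersurface in $\PP^4\times\PP^1\times\PP^1$. We denote its equation by $\Phi_m(Q;u;u')$. This form has degree $m^2$ in $u$ and degree one in $u'$.

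\begin{lemma}\label{lem:covariant}
The form $\Phi_m$ has degree $(m^2-1)/2$ in the coefficients of $Q$. If $Q$ has a simple root, then for every $u'\in\PP^1$ the binary form $\Phi_m(Q;\,\cdot\,;u')$ is nonzero.
\end{lemma}

\begin{proof}
The hypersurface is stable under the diagonal action of $\mathrm{SL}_2(\CC)$. This group has no nontrivial characters, so $\Phi_m$ is invariant. Write $u=[x:z]$ and $u'=[x':z']$. Up to this action and scaling, a quartic with a simple root has the form
\[
 Q_{a,b}=z\,(x^3+axz^2+bz^3).
\]
For $4a^3+27b^2\ne0$, the map $R_{Q_{a,b}}$ is the quotient $N/D$ of two coprime forms
\[
 N=x^{m^2}+\cdots,\qquad D=m^2x^{m^2-1}z+\cdots .
\]
These are the homogenized division polynomials $\phi_m$ and $\psi_m^2$; see \cite[Ex.~3.7]{Silverman}. The omitted terms have lower degree in $x$, and their coefficients are polynomials in $a,b$ without constant term. It follows that
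\begin{equation}\label{eq:slice}
 \Phi_m(Q_{a,b};u;u')=c(a,b)\,(z'N-x'D),
\end{equation}
where the polynomial $c$ is the coefficient of $z'x^{m^2}$ on the left.

Suppose that $c$ has a zero. Then it has a zero $(a,b)\neq(0,0)$. The quartic $Q_{a,b}$ then has at least three distinct roots, so its orbit in $\PP^4$ has dimension three. The form $\Phi_m$ vanishes identically over this orbit, and it is therefore divisible by the equation of the orbit closure. This contradicts irreducibility. Thus $c$ is a nonzero constant. Since $N$ and $D$ are linearly independent for all $(a,b)$, the second assertion follows.

For the first assertion, let $e$ be the degree of $\Phi_m$ in $Q$. By~\eqref{eq:slice},
\[
 \Phi_m(x^3z;u;u')=c\,x^{m^2-1}(xz'-m^2zx').
\]
The matrix $\gamma=\mathrm{diag}(t,t^{-1})$ sends $Q=x^3z$ to $Q\circ\gamma^{-1}=t^{-2}Q$. Applied to $u$ and $u'$, it multiplies the right-hand side by $t^{m^2-1}$. Invariance gives $2e=m^2-1$.
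\end{proof}

\subsection{Double quadrics and their two fibrations}

Let $(s,u)$ be coordinates on $\FF$. We denote by $h_1$ and $h_2$ the classes of the lines $s=\mathrm{const}$ and $u=\mathrm{const}$, so that $h_1^2=h_2^2=0$ and $h_1\cdot h_2=1$. For $1\le p,q\le4$ consider the equation
\begin{equation}\label{eq:X}
 w^2=A(s)\,B(u)\,G(s,u),
\end{equation}
where $A$ and $B$ are binary forms of degree $4-p$ and $4-q$, and $G$ has bi-degree $(p,q)$. The two rulings give two families of binary quartics,
\[
 Q_s=B(\,\cdot\,)\,G(s,\,\cdot\,),\qquad Q'_u=A(\,\cdot\,)\,G(\,\cdot\,,u).
\]
We call~\eqref{eq:X} \emph{admissible} if the curve $G=0$ is smooth and irreducible, the curve $ABG=0$ is reduced with only nodes, and all quartics $Q_s$ and $Q'_u$ have at least three distinct roots.

Assume that~\eqref{eq:X} is admissible. The minimal resolution $\cX$ of the double cover is a K3 surface \cite[Sec.~V.22]{BHPV}. We write $\rho\colon\cX\to\FF$ for the map of degree two and $\iota$ for the covering involution. The functions $s$ and $u$ define genus-one fibrations $\pi_1,\pi_2\colon\cX\to\PP^1$. A fiber $E_i$ of $\pi_i$ has class $\rho^*h_i$.

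\begin{lemma}\label{lem:nonsplit}
For a general fiber $E$ of $\pi_i$, the sequence
\begin{equation}\label{eq:conormal}
 0\longrightarrow\cO_E\,d\pi_i\longrightarrow\Omega^1_{\cX}|_E\longrightarrow\Omega^1_E\longrightarrow0
\end{equation}
is a non-split extension of trivial line bundles.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. The discriminant of $Q_s$ is a nonzero form of degree $6p>0$ in $s$, so it has a zero. There the quartic has one double root and two simple roots, and the $j$-invariant has a pole. Thus $\pi_1$ is not isotrivial. The class of the extension~\eqref{eq:conormal} is the Kodaira--Spencer class, which is therefore nonzero for a general fiber.
\end{proof}

Applying~\eqref{eq:mult} to the fibers of $\pi_i$ gives a rational self-map $f_{i,m}$ of $\cX$ of degree $m^2$. It commutes with $\iota$ and covers a self-map $g_{i,m}$ of $\FF$, namely
\[
 g_{1,m}(s,u)=\big(s,R_{Q_s}(u)\big),\qquad g_{2,m}(s,u)=\big(R_{Q'_u}(s),u\big).
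\]

\begin{proposition}\label{prop:action}
The maps $g_{i,m}$ contract no curves. They act on $\Pic(\FF)$ by
\begin{align*}
 g_{1,m}^*h_1&=h_1, & g_{1,m}^*h_2&=m^2h_2+\tfrac{p}{2}(m^2-1)\,h_1,\\
 g_{2,m}^*h_2&=h_2, & g_{2,m}^*h_1&=m^2h_1+\tfrac{q}{2}(m^2-1)\,h_2.
\end{align*}
\end{proposition}

\begin{proof}
Again we take $i=1$. Let $T\subset(\PP^1)^3$ be the divisor $\Phi_m(Q_s;u;u')=0$. Every $Q_s$ has a simple root. By Lemma~\ref{lem:covariant}, the projection of $T$ to the coordinates $(s,u')$ is finite. In particular, no component of $T$ lies over a single value of $s$. Over a general value of $s$, the divisor $T$ is the graph of $R_{Q_s}$. Hence $T$ is reduced and irreducible, and it is the closure of the graph of $g_{1,m}$. As it is finite over the target, no curve is contracted.

The pull-back of a general line $u'=\mathrm{const}$ is cut out by $\Phi_m(Q_s;u;u')$. The coefficients of $Q_s$ have degree $p$ in $s$. By Lemma~\ref{lem:covariant}, this equation has degree $p(m^2-1)/2$ in $s$ and degree $m^2$ in $u$.
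\end{proof}

Let $\mathcal S$ be the semigroup generated by the maps $f_{i,m}$ for $i=1,2$ and all odd $m\ge3$. Each $f\in\mathcal S$ covers the corresponding composition $g$ of maps $g_{i,m}$. By Proposition~\ref{prop:action}, $g$ contracts no curves, and $g^*$ is the product of the operators $g_{i,m}^*$ in the reverse order.

\begin{lemma}\label{lem:etale}
Every $f\in\mathcal S$ is \'etale on its domain of definition. Moreover, $\rho_*f^*D=g^*\rho_*D$ for all $D\in\Pic(\cX)$.
\end{lemma}

\begin{proof}
Let $\omega$ be a nowhere vanishing holomorphic two-form on $\cX$. The form $f^*\omega$ is nonzero and extends over the finitely many points of indeterminacy. It is thus a nonzero constant multiple of $\omega$, which gives the first assertion.

Let $D$ be a divisor on $\cX$. Away from the nodes of the branch curve, $\rho$ is a finite double cover, and $\rho^*\rho_*D=D+\iota^*D$. Remove from $\FF$ these nodes, their preimages under $g$, the indeterminacy points of $g$, and the images of the indeterminacy points of $f$. This is a finite set, because $g$ contracts no curves. Over its complement we have
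\[
 \rho^*g^*\rho_*D=f^*(D+\iota^*D)=f^*D+\iota^*f^*D=\rho^*\rho_*f^*D .
\]
So the divisors $g^*\rho_*D$ and $\rho_*f^*D$ agree outside a finite set, and they are equal.
\end{proof}

\section{Two families of dimension six}\label{sec:K3}

From now on we assume $pq=4$. Up to exchanging the rulings, $(p,q)$ is $(2,2)$ or $(4,1)$. These are the double quadrics denoted by $\widetilde{\mathcal F}$ in \cite[Sec.~5]{CM} and by $\mathcal F$ in \cite[Sec.~6]{CM}. In both cases the branch curve depends on twelve parameters, of which six are absorbed by the automorphisms of $\FF$.

\begin{lemma}\label{lem:admissible}
Equation~\eqref{eq:example} is admissible, and so is the general equation~\eqref{eq:X} of type $(2,2)$ or $(4,1)$.
\end{lemma}

\begin{proof}
In~\eqref{eq:example} we have $G=(s^2+1)u^2+su+(s^2+2)$, which is symmetric in $s$ and $u$. One computes
\[
 \operatorname{disc}_uG=-(4s^4+11s^2+8),\qquad G(s,1)\,G(s,-1)=4s^4+11s^2+9 .
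\]
Each of these polynomials has four simple roots. They have no common root, and they do not vanish at $s=\pm1$. Hence $G=0$ is smooth and irreducible, it meets the four lines transversally and away from their intersection points, and each $Q_s$ has at least three distinct roots. The same holds for $Q'_u$ by symmetry. Admissibility is an open condition, so this settles type $(2,2)$.

In type $(4,1)$, the quartics $Q_s$ are divisible by a fixed cubic with distinct roots. The quartics $Q'_u$ form a general line in $\PP^4$, which avoids the two-dimensional locus of quartics with at most two distinct roots. The remaining conditions follow from Bertini's theorem.
\end{proof}

\subsection{The dynamical degrees}

Consider the ample class $\theta=p\,h_1+2h_2$ on $\FF$. Since $q/2=2/p$, the formulas of Proposition~\ref{prop:action} can be written as
\begin{equation}\label{eq:theta}
 g_{i,m}^*v=v+(m^2-1)\,\frac{v\cdot h_i}{\theta\cdot h_i}\;\theta
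 \qquad\text{for } v\in\Pic(\FF),\ i=1,2.
\end{equation}
The condition $pq=4$ is what allows the same class $\theta$ to appear for both rulings.

\begin{proposition}\label{prop:degrees}
Every $f\in\mathcal S$ satisfies $\lambda_1(f)=\lambda_2(f)>1$.
\end{proposition}

\begin{proof}
By~\eqref{eq:theta} we have $g_{i,m}^*\theta=m^2\theta$, and $m^2$ is the degree of $g_{i,m}$. Hence $(g^j)^*\theta=d^j\theta$ for all $j\ge1$, where $d=\deg g=\deg f$. As $\theta$ is ample, $\lambda_1(g)=d=\lambda_2(g)$. Now apply~\eqref{eq:DN}.
\end{proof}

We call an element of $\mathcal S$ \emph{mixed} if it is a composition of generators in which both indices $i=1$ and $i=2$ occur. The iterates of a mixed element are mixed.

\begin{lemma}\label{lem:fixed}
Let $f\in\mathcal S$ be mixed. Suppose that $D\in\Pic(\cX)$ satisfies $f^*D=D$ and $D\cdot E_i\le0$ for $i=1,2$. Then $D\cdot E_1=D\cdot E_2=0$.
\end{lemma}

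\begin{proof}
Put $v=-\rho_*D$. Then $v\cdot h_i=-D\cdot E_i\ge0$, and $g^*v=v$ by Lemma~\ref{lem:etale}. Apply the factors of $g^*$ to $v$ one at a time. By~\eqref{eq:theta} and induction, each step adds a non-negative multiple of $\theta$, and the intersection numbers with $h_1$ and $h_2$ never decrease. If $v\cdot h_i>0$ for some $i$, then every factor with index $i$ adds a positive multiple of $\theta$. Such a factor occurs because $f$ is mixed. This contradicts $g^*v=v$.
\end{proof}

\subsection{Invariant foliations and webs}

We can now prove the main result.

\begin{theorem}\label{thm:K3}
Let $\cX$ be the K3 surface defined by an admissible equation~\eqref{eq:X} with $pq=4$, and let $f\in\mathcal S$ be mixed. Then $\lambda_1(f)=\lambda_2(f)>1$, and no iterate of $f$ has an invariant fibration, foliation, or web. In particular, this holds for $f=f_{2,n}\circ f_{1,m}$ with odd $m,n\ge3$, where $\lambda_1=\lambda_2=m^2n^2$.
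\end{theorem}

\begin{proof}
The equality of the dynamical degrees is Proposition~\ref{prop:degrees}. Since iterates of $f$ are mixed, it suffices to show that $f$ has no invariant web.

Suppose that a line in $\Sym^k\Omega_{\CC(\cX)}$ is invariant. It determines a saturated subsheaf $\cL\subset\Sym^k\Omega^1_{\cX}$ of rank one, which is a line bundle. By Lemma~\ref{lem:etale}, $f$ is \'etale outside a finite set. There the differential identifies $f^*\Sym^k\Omega^1_{\cX}$ with $\Sym^k\Omega^1_{\cX}$, and it maps $f^*\cL$ onto a saturated subsheaf with the same generic fiber as $\cL$. Therefore $f^*\cL=\cL$ in $\Pic(\cX)$.

Let $E$ be a general fiber of $\pi_i$. By Lemma~\ref{lem:nonsplit}, $\Omega^1_{\cX}|_E$ is Atiyah's bundle $F_2$, the non-split extension of $\cO_E$ by itself. Atiyah proved that $\Sym^kF_2$ is the indecomposable bundle $F_{k+1}$, which is a successive extension of trivial line bundles and satisfies $h^0(F_{k+1})=1$; see \cite[Thms.~5 and~9]{Atiyah}. In our case the space of sections is spanned by $(d\pi_i)^k$. The line bundle $\cL|_E$ maps nontrivially to $F_{k+1}$, and hence to one of its trivial graded pieces. This has two consequences:
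\begin{enumerate}
\item $\cL\cdot E\le0$;
\item if $\cL\cdot E=0$, then $\cL|_E$ is trivial and its image is spanned by $(d\pi_i)^k$.
\end{enumerate}
By (1) and Lemma~\ref{lem:fixed}, we have $\cL\cdot E_1=\cL\cdot E_2=0$. By (2), the web is then spanned by $(ds)^k$, and it is also spanned by $(du)^k$. This is impossible, since $ds\wedge du\neq0$.
\end{proof}

\section{An Enriques subfamily of dimension four}\label{sec:Enriques}

Inside the family of type $(2,2)$ we consider the equations
\begin{equation}\label{eq:Enriques}
 w^2=(s^2-1)(u^2-1)\big(c_1s^2u^2+c_2s^2+c_3u^2+c_4+c_5su\big),\qquad c_1c_2c_3c_4\ne0 .
\end{equation}
They include~\eqref{eq:example}. By Lemma~\ref{lem:admissible}, they are admissible for $[c_1:\dots:c_5]$ in a dense open subset of $\PP^4$. The branch curve is invariant under $(s,u)\mapsto(-s,-u)$ and avoids the four fixed points of this involution. The lift
\[
 \tau\colon(s,u,w)\mapsto(-s,-u,-w)
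\]
exchanges the two points of $\cX$ over each of them, so it acts freely. The quotient $\cY=\cX/\langle\tau\rangle$ is an Enriques surface. This is Horikawa's model; see \cite[Sec.~V.23]{BHPV}.

\begin{theorem}\label{thm:Enriques}
For an admissible equation~\eqref{eq:Enriques}, every mixed $f\in\mathcal S$ descends to a rational self-map $\bar f$ of the Enriques surface $\cY$. One has $\lambda_1(\bar f)=\lambda_2(\bar f)>1$, and no iterate of $\bar f$ has an invariant fibration, foliation, or web.
\end{theorem}

\begin{proof}
The involution $\tau$ permutes the fibers of each $\pi_i$ and commutes with $\iota$. The map~\eqref{eq:mult} depends only on the genus-one curve and its involution $\iota$. Hence $\tau$ commutes with every $f_{i,m}$, and $f$ covers a map $\bar f$. By~\eqref{eq:DN} the two maps have the same dynamical degrees. An invariant web for an iterate of $\bar f$ would pull back to an invariant web for an iterate of $f$, contrary to Theorem~\ref{thm:K3}.
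\end{proof}

\section{Hilbert schemes of points}\label{sec:Hilb}

Let $\cX$ be as in Theorem~\ref{thm:K3}, let $f\in\mathcal S$ be mixed, and let $r\ge2$. We write $F=f\times\dots\times f$ for the induced self-map of $\cX^r$, and $s_j,u_j$ for the functions $s,u$ on the $j$-th factor.

\begin{proposition}\label{prop:product}
Every $F$-invariant distribution on $\cX^r$ is spanned by the forms $ds_j,du_j$ with $j$ in a subset of $\{1,\dots,r\}$.
\end{proposition}

\begin{proof}
Let $\cG\subset\Omega^1_{\cX^r}$ be the saturated subsheaf defined by the distribution. It is a subbundle outside a set of codimension two. Since $H^1(\cX,\cO_\cX)=0$, we can write $\det\cG=\sum_j\mathrm{pr}_j^*D_j$ with unique $D_j\in\Pic(\cX)$. The map $F$ is defined and \'etale outside a set of codimension two. As in the proof of Theorem~\ref{thm:K3}, we get $F^*\det\cG=\det\cG$. This means that $f^*D_j=D_j$ for all $j$.

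Fix $i$ and $j$, and put $t=\pi_i\circ\mathrm{pr}_j$. Let $E\subset\cX^r$ be the product of a general fiber of $\pi_i$ in the $j$-th factor with general points in the other factors. These curves are the general fibers of a morphism, so $\cG|_E$ is a subbundle of $\Omega^1_{\cX^r}|_E$. The conormal sequence has the form
\begin{equation}\label{eq:conormal2}
 0\longrightarrow V\otimes\cO_E\longrightarrow\Omega^1_{\cX^r}|_E\longrightarrow\Omega^1_E\longrightarrow0,
\end{equation}
with $\dim V=2r-1$. By Lemma~\ref{lem:nonsplit}, its extension class is $dt\otimes\kappa\in V\otimes H^1(E,T_E)$ with $\kappa\neq0$. The kernel and the image of $\cG|_E\to\Omega^1_E$ are subsheaves of trivial bundles, so both have degree at most zero. Thus $D_j\cdot E_i\le0$. This holds for both values of $i$, and Lemma~\ref{lem:fixed} gives $D_j\cdot E_i=0$.

It follows that the kernel and the image both have degree zero. The kernel is therefore $W\otimes\cO_E$ for a subspace $W\subset V$, and the image is either zero or all of $\Omega_E^1$. In the second case the extension class of~\eqref{eq:conormal2} lies in $W\otimes H^1(E,T_E)$, which forces $dt\in W$. We have shown that if some form in the distribution restricts nontrivially to $E$, then $dt$ belongs to the distribution.

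Now expand the forms of the distribution in the basis $ds_1,du_1,\dots,ds_r,du_r$. Taking $i=1$, we see that if one of them involves $du_j$, then $ds_j$ belongs to the distribution. Taking $i=2$, we see that if one of them involves $ds_j$, then $du_j$ belongs to it. So as soon as one of $ds_j,du_j$ is involved, both belong to the distribution.
\end{proof}

The Hilbert scheme $\cX^{[r]}$ is a projective hyperk\"ahler manifold of dimension $2r$ \cite{Beauville}. For an Enriques surface $\cY$, the canonical double cover of $\cY^{[r]}$ is a simply connected Calabi--Yau manifold of dimension $2r$ \cite[Thm.~3.1]{OS}.

\begin{theorem}\label{thm:Hilb}
Let $M$ be either $\cX^{[r]}$, or the canonical double cover of $\cY^{[r]}$ with $\cY$ as in Theorem~\ref{thm:Enriques}. A mixed element $f\in\mathcal S$ of degree $d$ induces a rational self-map $f_M$ of $M$ with
\[
 \lambda_k(f_M)=d^{\min(k,r)}\qquad\text{for }0\le k\le 2r.
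\]
In particular $\lambda_r=\lambda_{r+1}=\dots=\lambda_{2r}$. No iterate of $f_M$ has an invariant distribution or an invariant fibration.
\end{theorem}

\begin{proof}
The manifold $M$ is birational to $\cX^r/\Gamma$. In the first case $\Gamma$ is the symmetric group $S_r$. In the second case $\Gamma$ is the subgroup of $\langle\tau\rangle^r\rtimes S_r$ that preserves the holomorphic volume form, and it contains $S_r$. In both cases $F$ commutes with $\Gamma$, so it covers a map $f_M$. The dynamical degrees of $f$ are $1,d,d$, and the formula for $\lambda_k(f_M)$ follows from~\eqref{eq:DN}.

Suppose that an iterate of $f_M$ has an invariant distribution. Its pull-back to $\cX^r$ is invariant under the same iterate of $F$ and under $S_r$. By Proposition~\ref{prop:product}, applied to that iterate, it corresponds to an $S_r$-invariant subset of $\{1,\dots,r\}$. It is therefore zero or the whole space of one-forms, and both are excluded by the definition of a distribution.
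\end{proof}

\section{Summary and discussion}\label{sec:summary}

Theorems~\ref{thm:K3} and~\ref{thm:Enriques}, together with Proposition~\ref{prop:other} and the examples of \cite{KPR}, decide Guedj's fibration conjecture for non-invertible maps in every class of the Enriques classification. There are counterexamples among rational surfaces, K3 surfaces, and Enriques surfaces, and in no other class. The K3 counterexamples are not isolated. They exist on the general member of two six-dimensional families, and on each such surface every mixed element of the semigroup $\mathcal S$ is one. The conclusion also fails if fibrations are replaced by foliations or webs.

Theorem~\ref{thm:Hilb} extends the result to hyperk\"ahler and Calabi--Yau manifolds of every even dimension. There all dynamical degrees from the middle one to the top one are equal. We have not treated odd dimensions. Double covers of $(\PP^1)^n$ carry $n$ genus-one fibrations and are natural candidates. However, the quartics of these fibrations may then have no simple root along a locus of codimension two, and the proof of Proposition~\ref{prop:action} does not apply there.

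\end{document}
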